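\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\tmu}{\tilde\mu}

\title{\bf Continuum Superpartners with Split Mass Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In existing models of supersymmetric unparticles, the continuum of a superpartner starts at the same mass as the continuum of the corresponding Standard Model field. We show that this degeneracy can be lifted once the soft wall is dynamical. We use an exact, asymptotically AdS solution of five-dimensional gauged supergravity that breaks supersymmetry and has no tachyons. If the gauge boson continuum starts at $\mu$, the gaugino continuum starts at $\sqrt{\mu^2+m^2}$, where $m$ is arbitrary, and the squark thresholds are then fixed by the quark threshold. We find the exact boundary masses at which the squark and gaugino poles disappear. All squark and gaugino states can be made arbitrarily heavy with the Standard Model thresholds held fixed. We also derive a sum rule for the thresholds on a general wall.
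\end{abstract}

\section{Introduction}

A supersymmetric (SUSY) extension of the Standard Model (SM) need not contain superpartners of definite mass. Cai, Cheng, Medina and Terning \cite{CCMT} showed this for theories in which the SM fields are unparticles \cite{Georgi} with a mass gap \cite{CMT}. In their five-dimensional (5D) model each field has a zero mode and a continuum produced by a soft wall. A large enough SUSY-breaking mass on the UV brane dissolves the zero mode of the superpartner into its continuum. The resulting collider signals were studied in Refs.~\cite{Hidden,Gluino}.

In all of these papers the two continua of a supermultiplet begin at exactly the same mass. The wall is a fixed external profile, and a boundary condition cannot move the edge of a continuum. Thus the onset of the superpartner continuum cannot be raised without raising that of the SM continuum. Ref.~\cite{CCMT} suggested that a more general setup might give different gaps, but did not construct one. One could insert a $z$-dependent soft mass for each field by hand, but this would predict nothing, and would not show that a stable background of the required kind exists.

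Dynamical walls with a gapped continuum are known, both without SUSY \cite{walls} and with unbroken SUSY \cite{FGPW,BS,LDsugra}. Stable SUSY-breaking deformations of linear dilaton backgrounds have been found in string theory \cite{IKS}, and a SUSY-breaking geometry has been used to give masses to discrete sfermion modes \cite{GGG}. To our knowledge, none of these constructions provides an approximately conformal SUSY SM with split continua.

We will construct such a model. It has two mass scales, $\mu$ and $m$, and two parameters $c$ and $r$ for each matter multiplet. The continua start at
\begin{equation}
\begin{array}{ll}
\text{gauge bosons, graviton:} & \mu^2,\\
\text{gauginos, gravitino:} & \tmu^2\equiv\mu^2+m^2,\\
\text{quarks and leptons:} & \mu_F^2=r^2\tmu^2,\\
\text{their partners }\phi: & \mu_\phi^2=\mu_F^2+(1-2r)\,m^2,\\
\text{the conjugate scalars }\phi_c: & \mu_{\phi_c}^2=\mu_F^2+(1+2r)\,m^2 .
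\end{array}
\label{main}
\end{equation}
For $c=1/2$, $0<r<1/2$ and any $m/\mu$, we show that the SM fields have a massless mode and no other pole. Above calculable values of the boundary masses, the gauginos and $\phi$ have no poles at all, and $\phi_c$ has no state below $\mu_F^2+(\frac12+2r)m^2$. The same holds for $c<1/2$ under the condition given in Eq.~(\ref{range}). As in Ref.~\cite{CCMT}, all of our results are at tree level.

The wall is built from two known ingredients: the supergravity of G\"unaydin and Zagermann \cite{GZ}, and the flow found by Pilch and Warner \cite{PW} and by Brandhuber and Sfetsos \cite{BS}. The flow is supersymmetric in maximal supergravity. We observe that it also solves the theory of Ref.~\cite{GZ}, where it breaks all the supersymmetries. Generating non-SUSY walls from a second, ``fake'' superpotential is a standard technique \cite{fake}. What is new here is the spectrum of the SM multiplets on this wall, together with the general sum rule.

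We first set up the wall and the holographic boundary action, and find the fermion spectrum. We then compute the effect of SUSY breaking on the scalars and on the vector multiplets, and close with some consequences. Stability of the wall is shown in the Appendix.

\section{AdS/CFT with a Dynamical Wall}

We write the Einstein metric as
\begin{equation}
ds^2=a(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad z\ge\epsilon ,
\end{equation}
with mostly plus signature and unit AdS radius. A prime denotes $\partial_z$, and $p^2$ is the 4D mass squared. In Ref.~\cite{CCMT} one has $a=1/z$, a matter mass $c/z+\mu$ in conformal coordinates, and a gauge kinetic function $e^{-2uz}/z$. We would like profiles with these UV and IR limits to follow from equations of motion.

It is convenient to use the superconformal formulation of 5D supergravity with eight supercharges \cite{conformal}. The vector and tensor multiplets contain real scalars $M^I$ and auxiliary fields $Y^I$, and their couplings are fixed by a cubic polynomial $N(M)$. Each hypermultiplet contains two complex scalars $\phi_\alpha,\phi_{c\alpha}$ with Abelian charges $Q_{\alpha I}$. In our normalization the terms involving the metric and the scalars are
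\begin{align}
e^{-1}\mathcal L={}&(\mathcal R-4\D)N+\tfrac12N_{IJ}\left(\partial M^I\!\cdot\partial M^J-Y^IY^J\right)-V_T\nonumber\\
&-4\sum_\alpha\eta_\alpha\Big\{|\partial\phi_\alpha|^2+\left[(Q_\alpha\!\cdot\! M)^2-Q_\alpha\!\cdot\! Y+\D\right]|\phi_\alpha|^2\nonumber\\
&\qquad\qquad+|\partial\phi_{c\alpha}|^2+\left[(Q_\alpha\!\cdot\! M)^2+Q_\alpha\!\cdot\! Y+\D\right]|\phi_{c\alpha}|^2\Big\}.
\label{action}
\end{align}
Here $N_{IJ}=\partial_I\partial_JN$, and $V_T\ge0$ is the potential due to the tensor multiplets. We display only the component of the $SU(2)_R$ triplet $Y^I$ that is nonzero in the background. The auxiliary field $\D$ includes the conformal coupling to the curvature $\mathcal R$. Physical hypermultiplets have $\eta_\alpha=1$. The compensator has $\eta_0=-1$ and $(\phi_0,\phi_{c0})=(\Omega,0)$, and its charges $Q_0\equiv g$ gauge $U(1)_R$.

When the physical hypermultiplets vanish, varying $\D$ and $Y^I$ gives
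\begin{equation}
\Omega^2=N,\qquad N_{IJ}Y^J=-4Ng_I .
\label{aux}
\end{equation}
The action is Weyl invariant. The gauge $N=1$ is the Einstein frame, in which the scalar potential is
\begin{equation}
V=-4(g\cdot M)^2+2\,g\cdot Y+V_T .
\label{Vgen}
\end{equation}
For the spectrum we use instead the gauge in which the metric is flat. There $M^I$ is $a$ times its Einstein frame value, and $N=a^3$.

We say that a fermion has mass $w(z)$ if its canonically normalized profiles obey
\begin{equation}
f_L'+wf_L=pf_R,\qquad -f_R'+wf_R=pf_L .
\label{dirac}
\end{equation}
We need three fermionic terms from Refs.~\cite{conformal,GZ}, in the flat gauge. A hyperino has mass $Q\cdot M$, and the transverse, gamma-traceless gravitino has mass $g\cdot M$. The gaugino kinetic and mass matrices are proportional to $N_{IJ}$ and $N_{IJK}Y^K$. Hence a gauge multiplet that enters $N$ as $-s\Sigma^2$ has gauge kinetic function $s$ and gaugino mass $-Y^s/2s$. As a check on the normalizations, a half-BPS wall has $Y^I=M^{I\prime}$ and $\D=0$. The scalars then have the potentials $w^2\mp w'$ found in Ref.~\cite{CCMT}, and the gaugino is degenerate with the gauge boson.

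Our model is
\begin{equation}
N=s\left(T^2-M_1^2-M_2^2-\Sigma^a\Sigma^a\right),\quad
g\cdot M=\frac s2+T,\quad V_T=s^3(M_1^2+M_2^2).
\label{model}
\end{equation}
The scalars $s$ and $T$ accompany two Abelian vector fields. The complex scalar $M_1+iM_2$ belongs to a tensor multiplet with unit charge under the first of these, and the $\Sigma^a$ belong to the SM gauge multiplets. Without the SM fields this is the $U(1)_R\times SO(2)$ model of Ref.~\cite{GZ}. In the notation of that paper the couplings are $g=2$, $g_RV_0=1/\sqrt2$ and $g_RV_1=1$.

Set $M_2=\Sigma^a=0$ and write $T=tC$, $M_1=tS$, where $C=\cosh\chi$ and $S=\sinh\chi$. Solving Eq.~(\ref{aux}) gives
\begin{equation}
Y^s=s(s-2T),\qquad Y^T=2M_1^2-sT,\qquad Y^1=-M_1(s-2T).
\label{Y}
\end{equation}
In the Einstein frame we put $s=X$, $t=X^{-1/2}$ and $\sigma_i=(\frac{\sqrt3}{2}\ln X,\chi)$. The Lagrangian becomes $\mathcal R-(\partial\sigma)^2-V$, with
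\begin{equation}
V=-\frac4X-8X^{1/2}C+X^2S^2=9W_iW_i-12W^2,\qquad W=\frac{XC+2X^{-1/2}}{3},
\label{V}
\end{equation}
and $W_i=\partial W/\partial\sigma_i$. There is a supersymmetric AdS vacuum at $X=1$, $\chi=0$, where $X$ and $\chi$ are dual to operators of dimension two and three.

The function $W$ is the superpotential of Refs.~\cite{PW,BS}. It is not the superpotential of our theory, which is $\frac23\,g\cdot M=(X+2X^{-1/2}C)/3$. Nevertheless, Eq.~(\ref{V}) guarantees that any solution of
\begin{equation}
\sigma_i'=3aW_i,\qquad \HH\equiv a'/a=-aW
\label{first}
\end{equation}
solves the full field equations,
\begin{equation}
\sigma_i''+3\HH\sigma_i'=\tfrac12a^2V_i,\qquad
\sigma'^2=3(\HH^2-\HH')=12\HH^2+a^2V .
\label{einstein}
\end{equation}

From now on $s=aX$ and $t=aX^{-1/2}$ denote the flat gauge fields. Equation~(\ref{first}) gives $\chi'=sS$ and
\begin{equation}
s'=s(sC-2t),\qquad t'=-sT,\qquad T'=-st,\qquad M_1'=0 .
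\label{flow}
\end{equation}
Thus $M_1=m$ is a constant, and $T^2=t^2+m^2$. Since $(st)'=-2st^2=2tT'$, the solution is
\begin{equation}
st=u(T)\equiv2\int_{\tmu}^T\!\sqrt{\tau^2-m^2}\,d\tau,\qquad
z=\int_T^\infty\frac{d\tau}{u(\tau)},
\label{sol}
\end{equation}
where we write the integration constant as $\tmu=\sqrt{\mu^2+m^2}$ with $\mu>0$. This is the branch of the flow on which Ref.~\cite{BS} found a gapped graviton continuum.

At small $z$ we have $s,t,T=1/z+O(z\ln z)$ and $\chi\simeq mz$. The geometry is therefore asymptotically AdS, and $m$ is the coefficient of a relevant operator. At large $z$,
\begin{equation}
s\propto e^{-2\mu z},\qquad t=\mu+O(e^{-2\mu z}),\qquad T=\tmu+O(e^{-2\mu z}).
\label{IR}
\end{equation}
For $m\neq0$ there is no unbroken SUSY. The tensor multiplet contributes a term to the fermion variations that points along the phase of $M_1+iM_2$ (Eqs.~(2.6) and (4.11) of Ref.~\cite{GZ}), and no other term has a component in that direction.

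Much of what follows rests on one inequality. Since $\sqrt{\tau^2-m^2}/\tau$ increases with $\tau$, the integrand in Eq.~(\ref{sol}) is at most $\tau t/T$. Hence
\begin{equation}
0<sT\le T^2-\tmu^2=t^2-\mu^2,\qquad\text{and so}\qquad sC<t,\qquad s^2C^2<sT .
\label{key}
\end{equation}

On the UV brane we include the Gibbons--Hawking term and the potential
\begin{equation}
V_b=6W+\Gamma_{ij}(\sigma-\sigma_0)_i(\sigma-\sigma_0)_j ,
\label{brane}
\end{equation}
with $\Gamma$ positive and the tension tuned as usual. The junction conditions $\sigma_i'=\frac12a\,\partial_iV_b$ and $\HH=-\frac16aV_b$ hold if $\sigma(\epsilon)=\sigma_0$. This fixes $m/t=\sinh\chi_0$ and $u/t^2=X_0^{3/2}$ at the brane, and so determines $m/\mu$. The bulk action is exactly supersymmetric. SUSY is broken only by the brane, but the wall now carries the breaking into the IR.

\section{Holographic Boundary Action}

The action has no terms linear in the SM multiplets. Their quadratic action is therefore obtained by substituting the background values of $M^I$, $Y^I$ and $\D$. Each profile obeys an equation of the form
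\begin{equation}
-f''+U(z)f=p^2f ,
\end{equation}
where, by Eq.~(\ref{IR}), $U$ tends exponentially fast to a constant $\mu_*^2$. The continuum is $p^2\ge\mu_*^2$, whatever the boundary condition.

Let $F(p^2,z)$ be the solution that behaves as $\exp(-\sqrt{\mu_*^2-p^2}\,z)$ at large $z$, continued to an outgoing wave above threshold. Suppose the boundary terms impose $f'=\beta f$ at $z=\epsilon$. Integrating out the bulk at fixed boundary value $f^0$ gives
\begin{equation}
S_{holo}=-\int\!\frac{d^4p}{(2\pi)^4}\,f^{0*}\left[\beta-\ell(p^2)\right]f^0,\qquad
\ell(p^2)=\frac{F'}{F}\bigg|_{z=\epsilon}.
\label{holo}
\end{equation}
For $p^2=\mu_*^2+k^2$ the Wronskian is ${\rm Im}(F^*F')=k$. The correlator $1/(\beta-\ell)$ thus has no poles above threshold, and its spectral density is
\begin{equation}
\rho(p^2)=\frac{k}{\pi\,|F'(\epsilon)-\beta F(\epsilon)|^2}.
\label{rho}
\end{equation}

The poles below threshold are easy to count when $U>\mu_*^2$ everywhere. For $p^2\le\mu_*^2$, integrating $F''=(U-p^2)F$ inward from infinity shows that $F>0$ and $F'<0$. So $\ell$ is finite, negative and continuous up to and including the threshold. Differentiating the wave equation with respect to $p^2$ gives
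\begin{equation}
\frac{d\ell}{dp^2}=\frac{1}{F(\epsilon)^2}\int_\epsilon^\infty F^2dz>0 ,
\label{mono}
\end{equation}
and $\ell\to-\infty$ as $p^2\to-\infty$. We conclude that
\begin{equation}
\text{there is one pole if }\beta<\ell(\mu_*^2),\text{ and none if }\beta\ge\ell(\mu_*^2).
\label{count}
\end{equation}

Now consider a quark or lepton hypermultiplet with charges $b$ and $r>0$ under the two Abelian vectors. Its fermion has the mass
\begin{equation}
m_F(z)=bs+rT,\qquad c\equiv b+r .
\end{equation}
This behaves as $c/z$ in the UV, so $c$ has the same meaning as in Ref.~\cite{CCMT}. In the IR it tends to $\mu_F=r\tmu$. The potential for $f_L$ is $U_L=m_F^2-m_F'$, and Eq.~(\ref{flow}) gives
\begin{equation}
U_L-\mu_F^2=r^2(T^2-\tmu^2)+2br\,sT+b^2s^2+bs(2t-sC)+r\,st .
\end{equation}
By Eq.~(\ref{key}) this is positive for $b\ge0$. The chiral boundary condition $f_R(\epsilon)=0$ admits the normalizable zero mode $f_0=\exp(-\int m_F\,dz)$, which is the SM fermion. By Eq.~(\ref{count}) it is the only pole.

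\section{SUSY breaking}

According to Eq.~(\ref{action}), the two scalars of the hypermultiplet have the potentials
\begin{equation}
U_{\phi}=m_F^2-Q\cdot Y+\D,\qquad U_{\phi_c}=m_F^2+Q\cdot Y+\D .
\label{Upm}
\end{equation}
Thus $\D$ acts as a universal soft mass. We can compute it on any Poincar\'e invariant wall with vanishing physical hypermultiplets, for any $N$ and $g$. Define
\begin{equation}
w_2=-\Omega'/\Omega=-\tfrac32\HH,\qquad w_{3/2}=g\cdot M .
\end{equation}
The graviton has the potential $w_2^2-w_2'$, and $w_{3/2}$ is the gravitino mass. The equation of motion of the compensator is
\begin{equation}
w_2^2-w_2'=w_{3/2}^2-g\cdot Y+\D .
\end{equation}
Equations~(\ref{Vgen}) and (\ref{einstein}) give two expressions for $a^2V$:
\begin{equation}
a^2V=-4w_{3/2}^2+2\,g\cdot Y+V_T/N=2w_2'-4w_2^2 .
\label{twoV}
\end{equation}
Eliminating $g\cdot Y$, we find
\begin{equation}
\D=w_{3/2}^2-w_2^2-\frac{V_T}{2N}.
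\label{Dgen}
\end{equation}

On our wall $w_2=t+sC/2$ and $w_{3/2}=T+s/2$, so the graviton and gravitino thresholds are $\mu$ and $\tmu$. Equations~(\ref{Y}) and (\ref{Dgen}) give
\begin{equation}
\D=m^2-\tfrac34s^2S^2,\qquad Q\cdot Y=b\,s(s-2T)+r(2m^2-sT).
\label{Dours}
\end{equation}
At large $z$ these tend to $m^2$ and $2rm^2$. The scalar continua therefore start at $\mu_F^2+(1\mp2r)m^2$, as stated in Eq.~(\ref{main}). Both lie above the fermion threshold when $r<1/2$.

We next look for poles in the $\phi$ correlator. We take
\begin{equation}
0<r<c\le\tfrac12,\qquad c(c+1)\ge\left[\tfrac34-b(1-b)\right]\frac{m^2}{\mu^2+m^2}.
\label{range}
\end{equation}
For $c=1/2$ the second condition holds for every $m$. For smaller $c$ it holds at least on a finite interval of $m/\mu$. Let $v=m^2/T^2=S^2/C^2$. Using $T^2-\tmu^2\ge sT$ and then $s^2C^2<sT$, we have
\begin{align}
U_\phi-\mu_\phi^2&=r^2(T^2-\tmu^2)+(2br+2b+r)\,sT-b(1-b)s^2-\tfrac34s^2S^2\nonumber\\
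&\ge\left[c(c+1)+b(1-b)\right]sT-\left[b(1-b)(1-v)+\tfrac34v\right]s^2C^2\nonumber\\
&>\left\{c(c+1)-\left[\tfrac34-b(1-b)\right]v\right\}sT\ \ge\ 0 ,
\end{align}
where the last step uses $v\le m^2/\tmu^2$. So Eq.~(\ref{count}) applies.

As in Ref.~\cite{CCMT}, we add a scalar mass $m_b$ on the brane, which sets $\beta=-m_F(\epsilon)+m_b^2\epsilon$. The pole is absent precisely when $m_b^2\epsilon\ge m_F(\epsilon)+\ell(\mu_\phi^2)$. To put this in a more useful form, let $F$ be the threshold solution and integrate
\begin{equation}
(f_0F'-f_0'F)'=(U_\phi-\mu_\phi^2-U_L)\,f_0F .
\end{equation}
The condition for a purely continuous spectrum becomes
\begin{equation}
m_b^2\ \ge\ m_{b,\rm crit}^2=\frac1\epsilon\int_\epsilon^\infty\!dz\,
\frac{f_0(z)F(z)}{f_0(\epsilon)F(\epsilon)}\,\left(\mu_\phi^2+U_L-U_\phi\right),
\label{crit}
\end{equation}
where
\begin{equation}
\mu_\phi^2+U_L-U_\phi=\mu_F^2+\tfrac34s^2S^2-(C-1)\left[bs^2+(2b+r)st\right].
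\end{equation}
This weight is bounded, since $s<t$ and $t^2(C^2-1)=m^2$. At small $z$ the two solutions for $\phi$ behave as $z^{-c}$ and $z^{1+c}$. Since $F$ is positive and decreasing, it goes as $z^{-c}$, and so does $f_0$. Hence $m_{b,\rm crit}^2$ is $O(\epsilon^{2c-1})$ for $c<1/2$, which is the scaling found in Ref.~\cite{CCMT}, and $O(\ln(1/\epsilon))$ for $c=1/2$. Above the critical mass, the spectrum of $\phi$ consists only of the continuum~(\ref{rho}), starting at $\mu_\phi>\mu_F$.

The scalar $\phi_c$ vanishes on the brane. Its potential dips below its threshold, so we must check that it does not hide a light superpartner. Using $T^2-\tmu^2\ge sT$ once more,
\begin{align}
U_{\phi_c}-\mu_F^2-2rm^2&\ge(1-r)(2c-r)(s^2-sT)+c(c-1)s^2+m^2-\tfrac34s^2S^2\nonumber\\
&\ge\tfrac34s^2-sT+m^2-\tfrac34s^2S^2\ \equiv\ U_0 .
\end{align}
The second line follows from $s^2<sT$, $(1-r)(2c-r)\le1$ and $c(c-1)\ge-1/4$. Now define
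\begin{equation}
\omega=\frac s2-\frac{3m^2}{5T},\qquad x=\frac1C,\qquad y=\frac st ,
\end{equation}
so that $0<y<x\le1$ by Eq.~(\ref{key}). Equation~(\ref{flow}) gives
\begin{equation}
\frac{U_0-\omega^2-\omega'}{m^2}=1-\frac34y^2-\frac{x}{1+x}\left(\frac{y^2}{2}+y\right)+\frac35xy(1+x)-\frac{9}{25}(1-x^2).
\end{equation}
The right side is concave in $y$, so it is enough to bound it at the two endpoints. At $y=0$ it is at least $16/25$. At $y=x$ we use $(1+x/2)/(1+x)\le1-x/4$ to find that it is at least
\begin{equation}
\frac{16}{25}-\frac{79}{100}x^2+\frac{17}{20}x^3\ \ge\ \frac{16}{25}-\frac4{27}\,\frac{(0.79)^3}{(0.85)^2}\ >\ \frac12 .
\end{equation}
When $f(\epsilon)=0$ we have $\int\left[|f'|^2+(\omega^2+\omega')|f|^2\right]=\int|f'-\omega f|^2\ge0$. Therefore every state of $\phi_c$ satisfies
\begin{equation}
p^2\ge\mu_F^2+\left(\tfrac12+2r\right)m^2 .
\label{phic}
\end{equation}
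Discrete levels may occur between this bound and $\mu_{\phi_c}^2$. For $r\ge1/8$, none of them can lie below $\mu_\phi^2$.

Part of this pattern is independent of the model. Consider any wall for which Eq.~(\ref{Dgen}) holds. Assume that at large $z$ the functions $w_2$, $w_{3/2}$ and $m_F$ tend to constants $\mu_2>0$, $\mu_{3/2}$ and $\mu_F$, with derivatives tending to zero. Assume also that $Q\cdot Y$ has a limit and that $V_T/N\to0$. Then
\begin{equation}
\tfrac12\left(\mu_\phi^2+\mu_{\phi_c}^2\right)-\mu_F^2=\mu_{3/2}^2-\mu_2^2\ \ge\ 0 .
\label{sumrule}
\end{equation}
The equality follows from Eqs.~(\ref{Upm}) and (\ref{Dgen}). For the inequality, note that in the Einstein frame $N_{IJ}M^IM^J=6$, while along the surface $N=1$ the matrix $-\frac12N_{IJ}$ is the scalar metric, and the mixed components vanish. Equations~(\ref{aux}) and (\ref{Vgen}) then give
\begin{equation}
V=4|\nabla(g\cdot M)|^2-\tfrac{16}{3}(g\cdot M)^2+V_T .
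\end{equation}
The gradient is at least as large as its component along the flow. The Einstein frame value of $g\cdot M$ is $w_{3/2}/a$, and $\sigma'^2=\frac43w_2^2+2w_2'$. So Eq.~(\ref{twoV}) implies
\begin{equation}
2w_2'-4w_2^2\ \ge\ \frac{4\left(w_{3/2}'+\frac23w_2w_{3/2}\right)^2}{\frac43w_2^2+2w_2'}-\frac{16}{3}w_{3/2}^2 .
\end{equation}
As $z\to\infty$ this becomes $-4\mu_2^2\ge-4\mu_{3/2}^2$. On any such wall, SUSY breaking cannot lower the gravitino threshold below that of the graviton, nor the mean squared sfermion threshold below that of the fermion.

\section{Gauge fields}

The SM gauge fields have the kinetic function $s$, which interpolates between $1/z$ and $e^{-2\mu z}$. It therefore plays the role of the dilaton profile assumed in Ref.~\cite{CCMT}. The profile $\sqrt s\,A_\mu$ has the potential $U_A=w_A^2-w_A'$, where
\begin{equation}
w_A=-\frac{s'}{2s}=t-\frac{sC}{2},\qquad w_A'=-\frac{s^2}{2}(C^2+S^2).
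\end{equation}
By Eq.~(\ref{key}),
\begin{equation}
U_A-\mu^2=(t^2-\mu^2-sT)+\tfrac34s^2C^2+\tfrac12s^2S^2>0 .
\end{equation}
With Neumann boundary conditions there is a flat zero mode, which is normalizable because $\int s\,dz$ converges. There is no other pole, and the continuum starts at $\mu$.

The gaugino mass is set by $Y^s$ rather than by $s'$, and the two differ when $m\ne0$. From Eq.~(\ref{Y}),
\begin{equation}
w_\lambda=-\frac{Y^s}{2s}=T-\frac s2,\qquad w_\lambda'=-\frac{s^2C}{2}.
\end{equation}
The on-shell mass matrix in Eq.~(2.13) of Ref.~\cite{GZ} gives the same $w_\lambda$. The gaugino continuum thus starts at $\tmu$. Its potential $U_\lambda=w_\lambda^2-w_\lambda'$ obeys
\begin{equation}
U_\lambda-\tmu^2=(T^2-\tmu^2-sT)+\tfrac14s^2+\tfrac12s^2C>0 .
\end{equation}

A Majorana mass $m_\lambda$ on the brane imposes $f_R=m_\lambda\epsilon\,f_L$ \cite{CCMT,Gluino}, and the eigenvalue $p$ can then have either sign. Let $h_0=\exp(-\int w_\lambda dz)$. The Wronskian argument of the previous section, together with Eq.~(\ref{dirac}), gives for the decaying solution
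\begin{equation}
\frac{f_R}{f_L}\bigg|_\epsilon=\frac{w_\lambda(\epsilon)+\ell(p^2)}{p}
=p\int_\epsilon^\infty\!dz\,\frac{h_0(z)F(p^2,z)}{h_0(\epsilon)F(p^2,\epsilon)}.
\end{equation}
Equation~(\ref{mono}) holds at every $z$, so $F(p^2,z)/F(p^2,\epsilon)$ increases with $p^2$. The right side is therefore odd and strictly increasing for $|p|\le\tmu$. The gaugino has no pole precisely when
\begin{equation}
|m_\lambda|\ \ge\ m_{\lambda,\rm crit}=\frac{\tmu}{\epsilon}\int_\epsilon^\infty\!dz\,\frac{h_0(z)F(\tmu^2,z)}{h_0(\epsilon)F(\tmu^2,\epsilon)},
\label{gcrit}
\end{equation}
and otherwise it has exactly one. Both profiles go as $z^{-1/2}$ in the UV, so the critical mass grows only as $\tmu\ln(1/\epsilon)$.

Finally, consider the adjoint scalar $\Sigma$, which is even under R-parity and vanishes on the brane. Eliminating its auxiliary partner from Eq.~(\ref{action}) leaves
\begin{equation}
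\mathcal L=-s(\partial\Sigma)^2+\left[s''-(Y^s)^2/s+4s\D\right]\Sigma^2 .
\end{equation}
The potential for $\sqrt s\,\Sigma$ is then
\begin{equation}
U_\Sigma=w_A^2+w_A'+4(w_\lambda^2-w_A^2-\D)=w_A^2+w_A'+2s^2S^2 .
\end{equation}
The factorization used above Eq.~(\ref{phic}) shows that $\Sigma$ has no tachyon. Its continuum starts at $\mu$, together with that of the gauge boson.

\section{Phenomenology and Conclusions}

We have shown that continuum superpartners need not share the mass gaps of the SM fields. Once the wall obeys its own equations of motion, SUSY breaking on the UV brane changes the IR theory and splits the thresholds. The splitting is also predictive. Eliminating $m$ and $r$ from Eq.~(\ref{main}) gives
\begin{equation}
\mu_\phi^2=\mu_F^2+\left(1-\frac{2\mu_F}{\tmu}\right)\left(\tmu^2-\mu^2\right).
\end{equation}
The gluon, gluino and quark thresholds thus determine the squark threshold, independently of $c$, $\epsilon$ and the boundary masses.

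For $c=1/2$ there is no limit to the size of the splitting. Take the boundary masses above the critical values (\ref{crit}) and (\ref{gcrit}), and increase $m$ at fixed $\mu$ and $\mu_F$. Once $r=\mu_F/\tmu\le1/4$, every gaugino state has $p^2\ge\mu^2+m^2$ and every sfermion state has $p^2\ge\mu_F^2+m^2/2$. For $1/8\le r<1/2$, the lightest sfermion state is moreover the bottom of a continuum.

As an example, take $c=1/2$, $r=1/5$ and $m^2=99\mu^2$. The gluon and quark continua start at $\mu$ and $2\mu$. The squark continuum starts at $7.96\,\mu$ and the gluino continuum at $10\,\mu$, while $\phi_c$ has no state below $9.6\,\mu$. There is then a wide range of energies in which the SM continua can be produced but squarks and gluinos cannot. This ordering is impossible in Refs.~\cite{CCMT,Hidden,Gluino}. A discrete bino can be kept by choosing its boundary mass below the value in Eq.~(\ref{gcrit}).

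Some questions remain open. As in Ref.~\cite{CCMT}, the SUSY-breaking brane terms are inputs. We have not derived them from a locally supersymmetric hidden sector, which would also fix the discrete gravitino spectrum; the thresholds in Eq.~(\ref{main}) do not depend on that sector. The gauge coupling grows in the far IR, again as in Ref.~\cite{CCMT}, and the geometry is singular as $z\to\infty$. The singularity meets Gubser's criterion \cite{Gubser}, since Eq.~(\ref{key}) gives $V<0$ along the flow. We have not computed loop corrections, the Higgs potential or collider bounds.

\section*{Appendix: Stability of the Wall}

Here we show that the bosonic fields of the wall have no tachyons. The positivity argument for walls with a fake superpotential is known \cite{fake,AG}; we give a version that includes the brane~(\ref{brane}).

The graviton potential is $w_2^2-w_2'$ and its boundary condition is $f'+w_2f=0$, so $p^2\int|f|^2=\int|f'+w_2f|^2\ge0$. For the scalars we use the gauge
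\begin{equation}
ds^2=a^2\left[(1+2\psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\psi)dz^2\right],
\end{equation}
in which the traceless part of the junction condition keeps the brane at $z=\epsilon$. The linearized $\mu z$, $zz$ and scalar equations are
\begin{align}
&\psi'+2\HH\psi=-\tfrac13\,\sigma'\!\cdot\delta\sigma,\label{A1}\\
&3p^2\psi=\sigma'\!\cdot\delta\sigma'-\sigma''\!\cdot\delta\sigma+\HH\,\sigma'\!\cdot\delta\sigma+2\sigma'^2\psi,\label{A2}\\
&\delta\sigma_i''+3\HH\delta\sigma_i'+p^2\delta\sigma_i+6\psi'\sigma_i'+2a^2V_i\,\psi-\tfrac12a^2V_{ij}\delta\sigma_j=0.\label{A3}
\end{align}
Define $K_{ij}=3aW_{ij}$ and $\Pi=\delta\sigma'+2\psi\sigma'-K\delta\sigma$. Equations~(\ref{V}) and (\ref{first}) imply
\begin{equation}
\sigma''=(\HH+K)\sigma',\qquad (K'+3\HH K+K^2)_{ij}=\tfrac12a^2V_{ij}+\tfrac43\sigma_i'\sigma_j' .
\end{equation}
With these identities and Eq.~(\ref{A1}), Eqs.~(\ref{A2}) and (\ref{A3}) become
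\begin{equation}
\sigma'\!\cdot\Pi=3p^2\psi,\qquad \Pi'+3\HH\Pi+K\Pi=-p^2\delta\sigma .
\end{equation}
It follows that
\begin{equation}
\left(a^3\,\delta\sigma^*\!\cdot\Pi\right)'=a^3\left[|\Pi|^2-p^2\left(|\delta\sigma|^2+6|\psi|^2\right)\right].
\end{equation}
The scalar junction condition is $\Pi=a\Gamma\delta\sigma$. The coefficients of the equations tend to constants at large $z$, so a normalizable mode below the continuum gives no surface term there. Integrating, we obtain
\begin{equation}
p^2\int_\epsilon^\infty\!a^3\left(|\delta\sigma|^2+6|\psi|^2\right)dz
=\int_\epsilon^\infty\!a^3|\Pi|^2dz+a^4\,\delta\sigma^\dagger\Gamma\delta\sigma\Big|_\epsilon\ \ge\ 0 .
\end{equation}
Thus $p^2$ is real and non-negative for all $\mu$, $m$ and $\epsilon$.

The remaining fields are the two Abelian vectors, the two tensors and the phase $\theta$ of $M_1+iM_2$. Their field strengths and the covariant derivative $D\theta$ vanish in the background, and $V$ does not depend on $\theta$. At linear order they therefore decouple from $\psi$ and $\delta\sigma$. The Chern--Simons terms and the first-order kinetic term of the tensors do not involve the metric, and so do not contribute to the stress tensor. The energy density is a sum of squares of the electric and magnetic components and of $S\,D\theta$, with a kinetic matrix that is positive for $T>|M_1|$ \cite{GZ}. The background is static, so this energy is conserved for any boundary conditions that allow no flux through the brane. This excludes growing modes.

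\end{document}
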